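\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_{\varphi}^2}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\K}{\Bbbk}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Riesz bases in small Fock spaces]{Vandermonde matrices and Riesz bases
in small Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz bases, complete interpolating sequences, small Fock spaces,
Vandermonde matrices}
\subjclass[2020]{Primary 30H20; Secondary 30E05, 46E22}

\begin{abstract}
Baranov, Dumont, Hartmann and Kellay characterized the Riesz bases of reproducing
kernels in the Fock space with weight $\alpha(\log^+|z|)^2$ by three geometric
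conditions. We give a short, self-contained proof of their theorem. Sufficiency
follows from the inversion of finite Vandermonde matrices by Lagrange polynomials.
Necessity follows from Jensen's formula, which bounds the norm of a biorthogonal
function from below by a product of three factors, one for each condition.
\end{abstract}

\maketitle

\section{Introduction and main result}

The classical Fock space has no Riesz basis of reproducing kernels, as was shown
by Seip and Wallst\'en \cite{S,SW}. Borichev and Lyubarskii \cite{BL} found that
such bases do exist for the slowly growing weight $\alpha(\log^+|z|)^2$, and
Baranov, Dumont, Hartmann and Kellay \cite{BDHK} then described all of them.
Closely related results on discrete Hilbert transforms had been obtained by Belov,
Mengestie and Seip \cite{BMS}. The description was later carried over to other
exponents by Omari \cite{O} and Mironov \cite{M}, to other weights by Kellay and
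Omari \cite{KO1,KO2}, and to the Gaussian shift-invariant space by Baranov, Belov
and Gr\"ochenig \cite{BBG}.

The proof in \cite{BDHK} and its recent versions in \cite{M,KO2} share a common
scheme. A canonical product is estimated from above and below in the whole plane,
completeness is deduced by an argument of Liouville type, and the given sequence is
compared with a reference sequence whose basis property has to be proved separately.
The purpose of this note is to prove the theorem without any of these steps. We work
with Taylor coefficients, and the only function theory we need is Cauchy's
inequality and Jensen's formula.

\subsection{Definition of small Fock spaces}
Fix $\alpha>0$ and put $\varphi(z)=\alpha(\log^+|z|)^2$. The space $\F$ consists
of the entire functions $f$ with
\[
 \|f\|^2=\int_\C|f(z)|^2e^{-2\varphi(z)}\,dA(z)<\infty,
\]
where $dA$ is area measure. We write $\bk_z$ for its reproducing kernel at $z$, and
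$\K_z=\bk_z/\|\bk_z\|$. A system $\{\K_{\lambda_n}\}_{n\ge0}$ is a \emph{Riesz basis}
if it is the image of an orthonormal basis under a bounded invertible operator.
Passing to the adjoint, this means that
$f\mapsto(f(\lambda_n)/\|\bk_{\lambda_n}\|)_{n\ge0}$ is an isomorphism of $\F$
onto $\ell^2$.

The sequence $\{\lambda_n\}$ is called \emph{$d_\rho$-separated} if
$\inf_{n\ne k}d_\rho(\lambda_n,\lambda_k)>0$, where
\[
 d_\rho(z,w)=\frac{|z-w|}{1+\min(|z|,|w|)/\sqrt{2\alpha}}.
\]

\subsection{Description of Riesz bases in $\F$}
Put $\gamma_n=e^{\frac{n+1}{2\alpha}}$, $n\ge0$. Throughout the paper,
$\Lambda=\{\lambda_n\}_{n\ge0}$ is a sequence of nonzero complex numbers with
nondecreasing moduli, written as
\[
 \lambda_n=\gamma_ne^{\delta_n}e^{i\theta_n},\qquad \delta_n,\theta_n\in\R .
\]

\begin{thm}[{\cite[Theorem 1.1]{BDHK}}]\label{main}
In order that $\{\K_{\lambda_n}\}_{n\ge0}$ be a Riesz basis of $\F$, it is
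necessary and sufficient that
\begin{enumerate}
\item[(a)] $\Lambda$ be $d_\rho$-separated,
\item[(b)] $\sup_n|\delta_n|<\infty$,
\item[(c)] for some integer $N\ge1$ and some $\delta>0$,
\[
 \sup_{n\ge0}\frac1N\Big|\sum_{k=n+1}^{n+N}\delta_k\Big|\le\delta<\frac1{4\alpha}.
\]
\end{enumerate}
\end{thm}

Condition (c) is the analogue of Avdonin's averaged form \cite{A} of the Kadets
$1/4$ theorem.

Our proof rests on one computation. In the basis of monomials, restriction to
$\Lambda$ is a normalized Vandermonde matrix, and the columns of its inverse are the
Taylor coefficients of the Lagrange functions. Cauchy's inequality bounds these
coefficients from above by explicit numbers, and Jensen's formula bounds their
$\ell^2$ norm from below in terms of the same numbers. The first bound gives
sufficiency. The second gives the single inequality \eqref{three}, from which (a),
(b) and (c) are read off.

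Section \ref{prelim} contains four short lemmas, and Section \ref{proof} contains
the proof of the theorem. The origin of the ingredients is discussed in
Remark \ref{credit}.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $\alpha$ and
$\Lambda$, and $A\asymp B$ when $A\lesssim B\lesssim A$. The $m$-th Taylor
coefficient of $f$ at the origin is $\hat f(m)$. Empty products are equal to $1$.

\section{Preliminary results}\label{prelim}

\subsection{Monomials and the Vandermonde matrix}
Set
\[
 a=\frac1{4\alpha},\qquad w_m=e^{a(m+1)^2},\qquad W(z)=\frac{e^{\alpha\log^2|z|}}{|z|}.
\]
Then $\log\gamma_m=2a(m+1)$, and completing the square gives
\begin{equation}\label{gauss}
 \frac{|z|^m}{w_mW(z)}=e^{-\alpha\log^2(|z|/\gamma_m)},\qquad z\neq0,\ m\ge0.
\end{equation}
In particular, $r^{2m+1}e^{-2\varphi(r)}=w_m^2e^{-2\alpha\log^2(r/\gamma_m)}/r$ for
$r\ge1$. This is a Gaussian in the variable $\log r$, and the unit disk contributes
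at most $\pi$ to $\|z^m\|^2$. Hence
\begin{equation}\label{mono}
 \|z^m\|^2\asymp w_m^2\asymp\int_{\gamma_m}^{\gamma_{m+1}}r^{2m+1}e^{-2\varphi(r)}\,dr .
\end{equation}
The monomials form an orthogonal basis of $\F$, so $f\mapsto(w_m\hat f(m))_{m\ge0}$
is an isomorphism of $\F$ onto $\ell^2$. Define the matrix $V=(V_{n,m})_{n,m\ge0}$ by
\begin{equation}\label{V}
 V_{n,m}=\frac{\lambda_n^m}{w_mW(\lambda_n)},\qquad\text{so that}\qquad
 |V_{n,m}|=e^{-\alpha\log^2(|\lambda_n|/\gamma_m)}.
\end{equation}
It sends $(w_m\hat f(m))_m$ to $(f(\lambda_n)/W(\lambda_n))_n$.

\begin{lem}\label{matrix}
The system $\{\K_{\lambda_n}\}$ is a Riesz basis if and only if $V$ is bounded and
invertible on $\ell^2$.
\end{lem}

\begin{proof}
It suffices to check that $\|\bk_{\lambda_n}\|\asymp W(\lambda_n)$. By \eqref{mono}
and \eqref{gauss},
\[
 \|\bk_{\lambda_n}\|^2=\sum_{m\ge0}\frac{|\lambda_n|^{2m}}{\|z^m\|^2}
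 \asymp W(\lambda_n)^2\sum_{m\ge0}e^{-2\alpha\log^2(|\lambda_n|/\gamma_m)}.
\]
The last sum is $\asymp1$, because $(\log\gamma_m)$ is an arithmetic progression and
$\log|\lambda_n|\ge\log|\lambda_0|$ lies within a bounded distance of one of its terms.
\end{proof}

\subsection{Zeros and Taylor coefficients}
For a sequence $\mu=\{\mu_k\}$ of nonzero numbers, put
\[
 S(\mu)=\sup_n\sum_k\min\Big(\Big|\frac{\mu_k}{\mu_n}\Big|,\Big|\frac{\mu_n}{\mu_k}\Big|\Big).
\]
This quantity does not increase when terms are removed from $\mu$.

\begin{lem}\label{coef}
Let $\mu=\{\mu_k\}_{k\ge1}$ consist of distinct nonzero points with nondecreasing
moduli, and let $p_m=|\mu_1\cdots\mu_m|^{-1}$, $m\ge0$.
\begin{enumerate}
\item[(i)] If $S(\mu)<\infty$ and $P(z)=\prod_{k\in J}(1-z/\mu_k)$, where $J$ is any
set of indices, then $|\hat P(m)|\le e^{S(\mu)}p_m$ for all $m\ge0$.
\item[(ii)] If $f\in\F$ vanishes on $\mu$ and $f(0)\ne0$, then
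$|f(0)|^2\sum_{m\ge0}w_m^2p_m^2\le C\|f\|^2$, where $C$ depends only on $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The product converges since $\sum_k|\mu_1/\mu_k|\le S(\mu)$, and $\hat P(0)=1$.
For $m\ge1$, apply Cauchy's inequality on the circle $|z|=r=|\mu_m|$, where
\[
 |P(z)|\le\prod_{k\ge1}\Big(1+\frac r{|\mu_k|}\Big)
 =r^mp_m\prod_{k\le m}\Big(1+\frac{|\mu_k|}r\Big)\prod_{k>m}\Big(1+\frac r{|\mu_k|}\Big)
 \le e^{S(\mu)}r^mp_m .
\]

(ii) For all $r>0$ and $m\ge0$, Jensen's formula and the concavity of the logarithm give
\[
 |f(0)|\,r^mp_m\le|f(0)|\prod_{k\ge1}\max\Big(1,\frac r{|\mu_k|}\Big)
 \le\Big(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^2\,d\theta\Big)^{1/2}.
\]
Square this inequality, integrate it against $re^{-2\varphi(r)}\,dr$ over
$[\gamma_m,\gamma_{m+1}]$ using \eqref{mono}, and sum over $m$.
\end{proof}

\subsection{Separation}
For $k<n$ put $q_{n,k}=q_{k,n}=\lambda_k/\lambda_n$, and write $S=S(\Lambda)$. Thus
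$\sum_{k\ne n}|q_{n,k}|\le S$ for every $n$.

\begin{lem}\label{sep}
Condition {\rm(a)} holds if and only if $\eps:=\inf_{k\ne n}|1-q_{n,k}|>0$. If
$\eps>0$ and $S<\infty$, then $\prod_{k\in J}|1-q_{n,k}|\ge e^{-S/\eps}$ for every
$n$ and every set $J$ of indices not containing $n$.
\end{lem}

\begin{proof}
Since $|\lambda_k|\ge|\lambda_0|>0$, we have
$d_\rho(\lambda_n,\lambda_k)\asymp|1/q_{n,k}-1|$, and $1/q$ stays away from $1$
exactly when $q$ does. For the second assertion, note that
$|1-q|^{-1}=|1+q/(1-q)|\le e^{|q|/\eps}$ whenever $|1-q|\ge\eps$.
\end{proof}

\subsection{The basic identity}
Let $p_{m,n}$ denote the number $p_m$ of Lemma \ref{coef} for the sequence
$\Lambda\setminus\{\lambda_n\}$, that is, the reciprocal of the product of the moduli
of its first $m$ terms. If $J$ is a set of indices which contains $0,\dots,n-1$ but
not $n$, then
\begin{equation}\label{value}
 \prod_{k\in J}\Big|1-\frac{\lambda_n}{\lambda_k}\Big|
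 =|\lambda_n|^np_{n,n}\prod_{k\in J}|1-q_{n,k}|.
\end{equation}
Define
\begin{equation}\label{E}
 E_{m,n}=\prod_{k=n+1}^{m}e^{-a-\delta_k}\quad(m\ge n),\qquad
 E_{m,n}=\prod_{k=m}^{n-1}e^{-a+\delta_k}\quad(m\le n).
\end{equation}
Note that $E_{n,n}=1$, and that $E_{m,n}=E_{m,j}E_{j,n}$ whenever $j$ lies between
$m$ and $n$.

\begin{lem}\label{ident}
For all $m,n\ge0$,
\[
 \frac{W(\lambda_n)\,w_m\,p_{m,n}}{|\lambda_n|^n\,p_{n,n}}=e^{\alpha\delta_n^2}E_{m,n}.
\]
\end{lem}

\begin{proof}
By \eqref{gauss}, $W(\lambda_n)/|\lambda_n|^n=e^{\alpha\delta_n^2}/w_n$. It remains to
observe that
\[
 \frac{w_mp_{m,n}}{w_np_{n,n}}=\prod_{k=n+1}^m\frac{w_k}{w_{k-1}|\lambda_k|}\quad(m\ge n),
 \qquad
 \frac{w_mp_{m,n}}{w_np_{n,n}}=\prod_{k=m}^{n-1}\frac{w_k|\lambda_k|}{w_{k+1}}\quad(m\le n),
\]
while $w_k/w_{k-1}=e^{-a}\gamma_k$, $w_k/w_{k+1}=e^{-a}/\gamma_k$ and
$|\lambda_k|=\gamma_ke^{\delta_k}$.
\end{proof}

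\section{Proof of the result on Riesz bases}\label{proof}

By Lemma \ref{matrix}, we have to show that $V$ is bounded and invertible on $\ell^2$
if and only if (a)--(c) hold.

\medskip
``$\Longleftarrow$'': Recall that a matrix whose entries are at most $Ce^{-c|m-n|}$ in
modulus, with $c>0$, has norm at most $C\sum_{j\in\mathbb Z}e^{-c|j|}$ on $\ell^2$.

By (b), $|q_{n,k}|\lesssim e^{-2a|n-k|}$, so $S<\infty$. Also
$|V_{n,m}|=e^{-\alpha(2a(n-m)+\delta_n)^2}\lesssim e^{-|n-m|}$, so $V$ is bounded.
Cutting an interval of indices $I$ into blocks of length $N$ and at most $N$ remaining
indices, we get from (b) and (c) that $|\sum_{k\in I}\delta_k|\le\delta|I|+O(1)$.
Therefore
\begin{equation}\label{decay}
 e^{\alpha\delta_n^2}E_{m,n}\lesssim e^{-(a-\delta)|m-n|},\qquad a-\delta>0 .
\end{equation}

Fix $M$ and consider the finite section $V_M=(V_{n,m})_{0\le n,m\le M}$. For $n\le M$,
the Lagrange polynomial
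\[
 L_n(z)=W(\lambda_n)\prod_{k\le M,\ k\ne n}\frac{1-z/\lambda_k}{1-\lambda_n/\lambda_k}
\]
has degree $M$, equals $W(\lambda_n)$ at $\lambda_n$, and vanishes at the other points
$\lambda_k$, $k\le M$. So $V_M$ is invertible, and the $n$-th column of $V_M^{-1}$ is
$(w_m\hat L_n(m))_{m\le M}$. We estimate the numerator of $L_n$ by
Lemma \ref{coef}\,(i), and its denominator by \eqref{value} and Lemma \ref{sep}. With
Lemma \ref{ident}, this gives
\[
 w_m|\hat L_n(m)|\le
 \frac{W(\lambda_n)\,w_m\,e^{S}p_{m,n}}{e^{-S/\eps}|\lambda_n|^np_{n,n}}
 =e^{S+S/\eps}\,e^{\alpha\delta_n^2}E_{m,n}.
\]
By \eqref{decay}, $\|V_M^{-1}\|\le C$ with $C$ independent of $M$. If $x\in\ell^2$ is
supported in $\{0,\dots,M\}$, then
\[
 \|x\|\le C\|V_Mx\|\le C\|Vx\|,\qquad \|x\|\le C\|V_M^*x\|\le C\|V^*x\|.
\]
Finitely supported sequences are dense in $\ell^2$, so both $V$ and $V^*$ are bounded
below. Hence $V$ is invertible.

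\medskip
``$\Longrightarrow$'': Suppose that $V$ is bounded and invertible. Its rows are
distinct, and hence so are the points $\lambda_n$. Its columns satisfy
\[
 \sum_{n\ge0}e^{-2\alpha\log^2(|\lambda_n|/\gamma_m)}\le\|V\|^2,\qquad m\ge0 .
\]
Every $\log|\lambda_n|$ is within a bounded distance of some $\log\gamma_m$, so the
number of $n$ for which $\log|\lambda_n|$ lies in a given interval of length $1$ is
uniformly bounded. Summing a geometric series, we obtain $S<\infty$.

For each $n$ there is a unique $g_n\in\F$ which equals $W(\lambda_n)$ at $\lambda_n$
and vanishes on $\Lambda\setminus\{\lambda_n\}$, and we have $\|g_n\|\lesssim1$. To
identify it, divide $g_n$ by the largest possible power of $z$. The quotient is still
in $\F$, so $\sum_mw_m^2p_{m,n}^2<\infty$ by Lemma \ref{coef}\,(ii). By
Lemma \ref{coef}\,(i), the product $F_n(z)=\prod_{k\ne n}(1-z/\lambda_k)$ therefore
belongs to $\F$, and uniqueness forces $g_n=W(\lambda_n)F_n/F_n(\lambda_n)$. In view
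of \eqref{value},
\[
 |g_n(0)|=\frac{W(\lambda_n)}{D_n|\lambda_n|^np_{n,n}},\qquad\text{where}\quad
 D_n=\prod_{k\ne n}|1-q_{n,k}|.
\]
Now Lemma \ref{coef}\,(ii), applied to $g_n$, and Lemma \ref{ident} yield
\begin{equation}\label{three}
 \frac1{D_n^2}\cdot e^{2\alpha\delta_n^2}\cdot\sum_{m\ge0}E_{m,n}^2
 \lesssim\|g_n\|^2\lesssim1,\qquad n\ge0 .
\end{equation}
The three factors on the left are at least $e^{-2S}$, $1$ and $1$, respectively. So
each of them is bounded above, uniformly in $n$.

\smallskip
(a) The bound on the first factor gives $1\lesssim D_n\le e^S|1-q_{n,k}|$ for all
$k\ne n$. By Lemma \ref{sep}, $\Lambda$ is $d_\rho$-separated.

\smallskip
(b) This is the bound on the second factor.

\smallskip
(c) Let $B$ be a bound for the third factor, and let $|m-n|=N$. Summing over the $N+1$
indices $j$ between $m$ and $n$, endpoints included, we get
\[
 (N+1)E_{m,n}^2=\sum_jE_{m,j}^2E_{j,n}^2\le B\sum_jE_{j,n}^2\le B^2 .
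\]
Fix $N>\max(4B^2,1/a)$. Then $E_{m,n}\le1/2$ whenever $|m-n|=N$. For
$\sigma=\sum_{k=n+1}^{n+N}\delta_k$, the definition \eqref{E} gives
\[
 e^{-aN-\sigma}=E_{n+N,\,n}\le\tfrac12,\qquad
 e^{-aN+\sigma}=E_{n+1,\,n+N+1}\le\tfrac12 .
\]
Hence $|\sigma|\le aN-\log2$, which is (c) with $\delta=a-(\log2)/N$.
\qed

\begin{rem}\label{credit}
Let us indicate what is taken from earlier work. The estimates of $\|z^m\|$ and
$\|\bk_z\|$, reproved above, go back to \cite{BL}. The Gaussian form \eqref{gauss}
underlies the reduction in \cite{BBG}, where Theorem \ref{main} is used as an input.
Norms of monomials are also used by Isaev and Yulmukhametov \cite{IY} to study the
existence of bases of kernels. The numbers $E_{m,n}$ are essentially the matrix
entries found in \cite[Section 3]{BDHK} by evaluating the biorthogonal functions on
the Borichev--Lyubarskii sequence, and the deduction of boundedness from their
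exponential decay is the same as there. Estimating the inverse of a Vandermonde matrix
through Lagrange polynomials is classical (see Gautschi \cite{G}), as are the method
of finite sections and the comparison of coefficients with products of zeros (see
Ostrowski \cite{Os}). The averaging used for (c) is the standard argument in Datko's
theorem \cite{D} on exponential stability.

The simplification has two sources. First, finite sections treat completeness and
interpolation at once, and the Borichev--Lyubarskii basis is obtained as the case
$\delta_n=0$ instead of being an input. Second, \eqref{three} holds before any of
(a)--(c) is known. It replaces the three separate arguments for necessity in
\cite{BDHK}: a Bernstein type inequality for (a), a choice of subsequences and
rotations for (b), and a case analysis for (c).
\end{rem}

\end{document}
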